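\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bO}{\boldsymbol{\Omega}}

\begin{document}

\title[On relations between $p$-adic periods]{On algebraic relations between $p$-adic periods in cyclotomic and Kummer towers}
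\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $p$-adic period conjecture predicts that the $p$-adic point of the Tannaka
group of mixed Tate motives is generic. We prove a bounded degree form of this
for paths on a punctured line which end at a root of unity or at a $p$-power
radical. At a fixed finite place, and for all but finitely many such end points
of good reduction in a cyclotomic or Kummer tower, the iterated integrals of
length at most $n$ satisfy no unexpected relation with coefficients in the whole
tower.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $E$ be a number field and $x$ a place of $E$ over a prime $p$.
Chatzistamatiou and \"Unver \cite{CU} construct an $E_x$-valued point
$\eta^{ur}_x$ of the Tannaka group of the mixed Tate motives over $E$ which are
unramified at $x$. The values of functions at this point are the $p$-adic
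periods. According to the $p$-adic period conjecture
(\cite[Conjecture~4]{Ya}, \cite[Conjecture~2.25]{CDC}), $\eta^{ur}_x$ is a generic
point of the unipotent radical. Equivalently, every relation with algebraic
coefficients between $p$-adic periods already holds between the functions.

For logarithms, there are the theorems of Mahler \cite{Ma} and Brumer \cite{Br}.
For $p$-adic $L$-values, there are irrationality theorems due to Calegari
\cite{Ca}, Beukers \cite{Beu}, Sprang \cite{Sp} and others. For arbitrary
iterated integrals, the $G$-function method \cite{Bo1,An} excludes relations of
bounded degree over a given number field, provided that the end point of the path
is very close to its origin in terms of the height. In particular, the two points
have to lie in the same residue disc. The integrals are then sums of convergent
series, and Frobenius plays no role in their definition.

In this paper we exclude relations of bounded degree for paths between different
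residue discs, and we allow coefficients in infinite extensions of $E$.

We fix an embedding $\bar{\Q}\subset \C_p$ which induces $x$, and set $K=E_x$.
Let $X=\A^1\setminus\{a_0,\dots,a_r\}$, where $a_0=0,a_1,\dots,a_r\in E$ are
integral at $x$ and have distinct reductions. We denote by $X^{\circ}$ the set of
$z\in \OO_{\C_p}$ which are congruent to none of the $a_k$. For a word $w$ in
letters $e_0,\dots,e_r$, let $I_w$ be Coleman's iterated integral of the
corresponding forms $dz/(z-a_k)$, starting from the tangent vector $1$ at $0$. If
$\alpha\in X^{\circ}$ is algebraic then the numbers $I_w(\alpha)$ are $p$-adic
periods over $E(\alpha)$. For $X=\mathbb{P}^1\setminus\{0,1,\infty\}$ they are
the $p$-adic multiple polylogarithms of $\alpha$, up to sign.

A word is called \emph{admissible} if it does not end in $e_0$. We say that
$\alpha$ is \emph{$n$-generic} over a field $L\subset \bar{\Q}$ if the numbers
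$I_w(\alpha)$, with $w$ admissible of length $\leq n$, satisfy no non-trivial
linear relation with coefficients in $L'\theta_1+\dots+L'\theta_n$, for any
extension $L'/L$ of degree $\leq n$ and any $\theta_1,\dots,\theta_n\in K$.
Because of the shuffle product, this is a statement about algebraic relations.
The $\theta_i$ can be any $p$-adic periods over $E$.

\begin{thm*}[Theorem~\ref{thm-main}]
For every $n\geq 1$ there is a constant $C=C(E,x,X,n)$ with the following
property. Let $L$ be a Galois extension of $E$, possibly infinite, with
$g<\infty$ places over $x$. Let $\alpha\in L\cap X^{\circ}$ be a root of unity of
order prime to $p$, or a number such that $\alpha^{p^k}\in E$ for some $k$. Set
$m=[K(\alpha):K]$, and let $h(\alpha)$ be the Weil height. If
$$
g\cdot \Big(h(\alpha)+\frac{\log 2m}{m}\Big)<\frac{1}{C},
$$
then $\alpha$ is $n$-generic over $L$.
\end{thm*}

For example, let $a\in E^{\times}$ be of infinite order. For all but finitely
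many $p$-power roots $\alpha\in X^{\circ}$ of $a$, \emph{all} the numbers
$I_w(\alpha)$ with $|w|\leq n$ are linearly independent over
$E(\mu_{p^{\infty}},a^{1/p^{\infty}})$ (Corollary~\ref{corollary-Kummer}). For
almost all $N$ prime to $p$, the primitive $N$-th roots of unity are $n$-generic
over $E(\mu_N)$ (Corollary~\ref{corollary-cyclotomic}).

This falls short of the period conjecture, because $n$ has to be fixed before
$\alpha$. In particular, we do not prove the transcendence of any new period.

The proof has two steps. Coleman functions are only locally analytic, so that
zeros in one residue disc give no information about another one. We therefore
combine many Galois conjugates of a given relation, and eliminate everything
which is not overconvergent, including the unknown action of Frobenius on the
fundamental group (Proposition~\ref{proposition-elimination}). The second step is
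an auxiliary construction at the conjugates of $\alpha$ over $K$. Its tools are
classical. The determinant of successive derivatives is the one of Siegel and
Shidlovskii, as used in \cite{Bo1,An}. Interpolation at many conjugates of a
point of small height is the idea behind \cite{Do} and \cite{Bo2}.

\section{Iterated integrals on a punctured line}

\subsection{Periods of the path torsor}

\subsubsection{}
We keep the notation $E,x,K,X,X^{\circ}$ of the introduction, with $r\geq 1$. Let
$q$ be the cardinality of the residue field of $K$, and set
$$
\lambda(z)=\prod_{k=0}^r (z-a_k), \qquad
\Omega=\sum_{k=0}^r e_k\,\frac{dz}{z-a_k}.
$$
The Coleman functions $I_w$ are determined by $I_{\emptyset}=1$, by
$dI_{e_kw}=I_w\,dz/(z-a_k)$, and by the vanishing of their regularized values at
the tangent vector $1$ at $0$, for $w\neq\emptyset$ \cite{Co,Bes,Fu}. We use the
branch of the logarithm with $\log p=0$; thus $I_{e_0}=\log$. The series
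$G(z)=\sum_w I_w(z)\,w$ is group-like, and satisfies $dG=\Omega\, G$ and
\begin{equation}\label{equation-Galois}
\sigma(G(z))=G(\sigma z) \qquad
\text{for all $\sigma\in \Gal(\bar{K}/K)$ and $z\in X^{\circ}\cap\bar{K}$.}
\end{equation}

\subsubsection{}\label{section-motivic}
Let $\alpha\in X^{\circ}$ be algebraic, and let $y$ be the place of $E(\alpha)$
given by our embedding. The torsor of paths from the tangent vector to $\alpha$
is a pro-object of mixed Tate motives \cite[Theorem~4.4]{DG}, unramified at $y$.
Every word $w$ gives a matrix coefficient $I_w^{\mf{u}}(\alpha)$, which is a
function on the unipotent radical of the Tannaka group. Its value at
$(\eta^{ur}_y)^{-1}$ is $I_w(\alpha)$; see \cite[\S6]{DC}, and
\cite[\S2.3.3]{CDCL} for the inverse. We need this only to interpret the results.
The proofs use nothing but the functions $I_w$.

\subsubsection{}
Let $\mf{A}$ be the $\Q$-span of the admissible words, including the empty word.
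It is a subalgebra of the shuffle algebra. The shuffle algebra is the polynomial
ring $\mf{A}[e_0]$, and it is a domain over every field of characteristic $0$.
For $F=\sum c_w w$ we write $F(G(z))=\sum c_wI_w(z)$; this is multiplicative in
$F$.

\begin{definition}\label{definition-generic}
Let $L\subset \bar{\Q}$ be a field. A point $\alpha\in X^{\circ}\cap \bar{\Q}$
has an \emph{$n$-relation over $L$} if there are $\theta_1,\dots,\theta_n\in K$
and $F_1,\dots,F_n\in L\otimes \mf{A}$, involving only words of length $\leq n$,
such that
$$
\sum_i \theta_iF_i\neq 0 \quad\text{in $\C_p\otimes\mf{A}$}, \qquad
\sum_i\theta_iF_i(G(\alpha))=0.
$$
It is \emph{$n$-generic over $L$} if it has no $n$-relation over any extension of
$L$ of degree $\leq n$.
\end{definition}

\begin{lemma}\label{lemma-norm}
For every $n$ there is an $n'$ such that a point which is not $n$-generic over
$L$ has an $n'$-relation over $L$.
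\begin{proof}
There is an $n$-relation $\sum\theta_iF_i$ over a Galois extension $L'/L$ of
degree $e\leq n!$. After rewriting it with fewer terms, we may assume that the
$\theta_i$ are linearly independent over $L'$. Then
$\sum_i\theta_i\,\tau(F_i)\neq 0$ for every $\tau\in\Gal(L'/L)$. The product of
these $e$ elements is non-zero and vanishes at $G(\alpha)$. It is a combination
of the monomials of degree $e$ in the $\theta_i$, with coefficients in
$L\otimes\mf{A}$ which involve only words of length $\leq ne$.
\end{proof}
\end{lemma}

\subsubsection{}\label{section-Pi}
We fix $n\geq 1$. Let $\Pi$ be the unipotent group over $\Q$ of group-like series
in $e_0,\dots,e_r$, modulo words of length $>n$. Its Lie algebra
$\mf{p}=\bigoplus_{i=1}^n\mf{p}_i$ is free nilpotent of class $n$. From now on we
consider $G$ as a function with values in $\Pi$. A word of length $\leq n$ defines
a function on $\Pi$, namely its coefficient, and these functions are linearly
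independent. We denote by $t:\Pi\to\mathbb{G}_a$ the coefficient of $e_0$.

An admissible word is invariant under right translation by $\exp(se_0)$.
Therefore a non-zero combination of admissible words of length $\leq n$ does not
vanish identically on any fibre of $t$.

\subsection{Overconvergent functions}

\subsubsection{}
Let $\mc{A}$ be the completion of $\C_p[z,\lambda^{-1}]$ for the Gauss norm
$\|\cdot\|$. Let $\mc{A}^{\dagger}\subset\mc{A}$ be the algebra of overconvergent
functions, i.e.~of the series $\sum c_{ij}z^i\lambda^{-j}$ such that
$|c_{ij}|=O(\rho^{i+j})$ for some $\rho<1$. By truncating the series, we find for
$\psi\in\mc{A}^{\dagger}$ and every $y\geq 0$ a polynomial $U_y$ with
\begin{equation}\label{equation-approximation}
\deg U_y\leq (r+2)y, \qquad \|\psi-U_y\lambda^{-y}\|=O(\rho^{y}).
\end{equation}
The forms $dz/(z-a_k)$ are a basis of $\mc{A}^{\dagger}dz/d\mc{A}^{\dagger}$.
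Recall that the Coleman functions on $X^{\circ}$ form an
$\mc{A}^{\dagger}$-algebra which is stable under pull-back by endomorphisms of
$\mc{A}^{\dagger}$, and that a Coleman function with vanishing differential is
constant \cite{Co,Bes}.

\subsubsection{}\label{section-phi}
We set
$$
J=n+1+(r+2)\dim\Pi.
$$
Let $\phi$ be one of the following two maps:
\begin{enumerate}
\item[(a)] $\phi(z)=z^q$;
\item[(b)] $\phi(z)=\xi z$, where $\xi\in E$ is a root of unity whose order is a
power of $p$ and at least $J$.
\end{enumerate}
We denote by $d$ the degree of $\phi$, and by $\phi^j$ the $j$-th iterate. Since
$\lambda\circ\phi$ is congruent to $\lambda^d$ modulo the maximal ideal, it is a
unit of $\mc{A}^{\dagger}$. Hence $\phi$ preserves $X^{\circ}$ and induces an
endomorphism of $\mc{A}^{\dagger}$.

In case (a), the following lemma describes the usual Frobenius structure on the
fundamental groupoid; compare \cite{De} and \cite{Fu}.

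\begin{lemma}\label{lemma-Frobenius}
There are $\Psi\in\Pi(\mc{A}^{\dagger})$ and an endomorphism $u$ of $\Pi_{\C_p}$
such that
$$
G(\phi(z))=\Psi(z)\cdot u(G(z)) \quad\text{for all $z\in X^{\circ}$}, \qquad
t(\Psi)=0, \qquad t\circ u=d\cdot t.
$$
\begin{proof}
First, we construct $\Psi$ and $y_0,\dots,y_r\in\mf{p}\otimes\C_p$ with
$$
\phi^*\Omega=d\Psi\,\Psi^{-1}+\Psi\Big(\sum_k y_k\frac{dz}{z-a_k}\Big)\Psi^{-1}.
$$
Suppose that this holds in degrees $<i$. The difference of the two sides in
degree $i$ can be written as $d\psi+\sum_k y'_k\,dz/(z-a_k)$, with
$\psi\in\mf{p}_i\otimes\mc{A}^{\dagger}$ and $y'_k\in\mf{p}_i\otimes\C_p$. After
replacing $\Psi$ by $\Psi\exp(\psi)$ and $y_k$ by $y_k+y'_k$, the equality holds
in degrees $\leq i$.

We define $u$ by $u(e_k)=y_k$. Both $G\circ\phi$ and $\Psi\cdot u(G)$ are Coleman
solutions of $dY=\phi^*\Omega\cdot Y$. Thus $G\circ\phi=\Psi\cdot u(G)\cdot c$
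for some $c\in\Pi(\C_p)$. Replacing $\Psi$ by $\Psi c$ and $u$ by
$c^{-1}u(\cdot)c$, we obtain the first formula. Applying $t$ to it gives
$$
\deg(\phi)\,I_{e_0}=t(\Psi)+\sum_k t(u(e_k))\,I_{e_k}.
$$
The forms $dI_{e_k}$ are independent modulo $d\mc{A}^{\dagger}$, which implies
the other two formulas.
\end{proof}
\end{lemma}

\section{Galois conjugates of a relation}

Throughout this section and the next one, a \emph{constant} is a number which
depends only on $E,x,X,n$ and $\phi$.

\subsection{The connection attached to the iterates of $\phi$}

\subsubsection{}
We define a unipotent group over $\Q$ by
$$
H=\{(\gamma_j)_{0\leq j<J}\in\Pi^J \;;\; t(\gamma_j)=d^j\,t(\gamma_0)
\text{ for all $j$}\}.
$$
Its dimension is $1+J(\dim\Pi-1)$, and its Lie algebra $\mf{h}$ is graded. We
write $e_k^{(j)}$ for the element $e_k$ of the $j$-th factor, and set
$\epsilon=\sum_j d^je_0^{(j)}$. The kernel of $t$ on $\mf{p}$ is generated by the
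elements ${\rm ad}(e_0)^i(e_k)$ with $k\geq 1$. Therefore $\mf{h}$ is generated
by $\epsilon$ and the $e^{(j)}_k$ with $k\geq 1$.

The function $\bG(z)=(G(\phi^j(z)))_j$ takes values in $H$. It satisfies
$d\bG=\bO\,\bG$, where
\begin{equation}\label{equation-big-form}
\bO=\epsilon\,\frac{dz}{z}+\sum_{j=0}^{J-1}\sum_{k=1}^r
e_k^{(j)}\,{\rm dlog}(\phi^j(z)-a_k).
\end{equation}

\begin{lemma}\label{lemma-forms}
The $1+Jr$ logarithmic forms in (\ref{equation-big-form}) are linearly
independent modulo differentials of rational functions.
\begin{proof}
We need to show that a non-trivial combination has a non-zero residue. All roots
of $\phi^j(z)-a_k$ are simple and congruent to $a_k$, so we may treat each $k$
separately. In case (b), the roots $\xi^{-j}a_k$ are distinct for $0\leq j<J$. In
case (a), consider the largest $j$ which occurs. The polynomial $z^{q^j}-a_k$ has
$q^j$ roots, and the preceding ones have at most $1+q+\dots+q^{j-1}<q^j$ roots
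altogether.
\end{proof}
\end{lemma}

\subsubsection{}
The grading of $\mf{h}$ induces a grading $\OO(H)=\bigoplus_{i\geq 0}V_i$ by
weight, with $V_0=\Q$. For $y\in\mf{h}$, we set
$(\partial_yF)(\gamma)=\frac{d}{ds}F(\exp(sy)\gamma)|_{s=0}$. If $y$ has degree
$1$ then $\partial_y$ lowers the weight by $1$. For a field
$E\subset L\subset\bar{\Q}$, we define an operator on $L(z)\otimes\OO(H)$ by
$$
\nabla=\frac{d}{dz}+\partial_{\bO/dz}.
$$
For every local solution $Y$ of $dY=\bO\,Y$ with values in $H$, we have
\begin{equation}\label{equation-nabla}
\frac{d}{dz}P(z,Y(z))=(\nabla P)(z,Y(z)).
\end{equation}
In the same way, $\Omega$ defines an operator $\nabla'$ on
$\mc{A}\otimes\OO(\Pi)$.

\begin{lemma}\label{lemma-socle}
Every non-zero $\nabla$-stable $L(z)$-subspace $\mc{M}$ of $L(z)\otimes\OO(H)$
contains the function $1$.
\begin{proof}
Let $i$ be minimal such that $\mc{M}'=\mc{M}\cap(L(z)\otimes V_{\leq i})$ is
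non-zero. Then $\mc{M}'$ embeds into the trivial differential module
$L(z)\otimes V_i$, and so it has a horizontal basis. Let $P=P_i+P_{i-1}+\dots$ be
a non-zero horizontal element. We have $0\neq P_i\in L\otimes V_i$ and
$dP_{i-1}+\partial_{\bO}P_i=0$. By Lemma~\ref{lemma-forms}, $P_i$ is killed by
$\partial_y$ for $y=\epsilon$ and $y=e^{(j)}_k$, $k\geq 1$. Since these elements
generate $\mf{h}$, the function $P_i$ is constant on $H$. Thus $i=0$.
\end{proof}
\end{lemma}

\subsubsection{}
By iterating Lemma~\ref{lemma-Frobenius}, we obtain
$\Psi_j\in\Pi(\mc{A}^{\dagger})$ with $t(\Psi_j)=0$ and
$G(\phi^j(z))=\Psi_j(z)\,u^j(G(z))$. For $z\in X^{\circ}$ and
$\gamma\in\Pi(\C_p)$, we set
\begin{equation}\label{equation-Phi}
\Phi(z,\gamma)=\big(\Psi_j(z)\,u^j(\gamma)\big)_j
=\bG(z)\cdot\big(u^j(G(z)^{-1}\gamma)\big)_j\in H(\C_p).
\end{equation}
The first expression shows that pull-back defines an $L[z]$-linear map
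$$
\Phi^*:L[z]\otimes\OO(H)\longrightarrow\mc{A}^{\dagger}\otimes\OO(\Pi).
$$
It extends to $L[z,\Theta^{-1}]\otimes\OO(H)$, where
$\Theta=\prod_{j<J}\lambda\circ\phi^j$. The second expression shows that $\Phi$
sends every solution $G(z)c$ of $dY=\Omega Y$ to a solution of $dY=\bO Y$. In view
of (\ref{equation-nabla}), we get
\begin{equation}\label{equation-horizontal}
\Phi^*\circ\nabla=\nabla'\circ\Phi^*.
\end{equation}

\subsection{Elimination}

A relation at the single point $G(\alpha)$ yields a relation which holds on the
whole coset $\Phi(\alpha,\Pi)$. Unlike the point, the coset varies
overconvergently with $\alpha$.

\begin{proposition}\label{proposition-elimination}
There is a constant $T\geq 1$ with the following property. Let $L/E$ be a finite
Galois extension, and let $\alpha\in L\cap X^{\circ}$. Suppose that
\begin{enumerate}
\item the points $\phi^j(\alpha)$, $0\leq j<J$, are conjugate to $\alpha$ over
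$K$,
\item $\alpha$ has an $n$-relation over $L$.
\end{enumerate}
Then for every conjugate $\beta$ of $\alpha$ over $K$ there is a non-zero
$F_{\beta}\in L\otimes V_{\leq T}$ which vanishes on $\Phi(\beta,\Pi(\C_p))$.
\begin{proof}
Let $\theta=(\theta_i)\in K^n$ and $F_1,\dots,F_n$ be as in
Definition~\ref{definition-generic}. The group $\Gal(\bar{K}/K)$ preserves $L$.
Choose $\sigma_j$ in this group with $\sigma_j\alpha=\phi^j(\alpha)$. For
$s\in\A^n$, we consider the functions $F_{j,s}=\sum_is_i\,\sigma_j(F_i)$ on
$\Pi$, and we set
$$
Z=\{(s,(\gamma_j))\in\A^n\times H\;;\;
F_{j,s}\neq 0\text{ and }F_{j,s}(\gamma_j)=0\text{ for all $j$}\}.
$$
This is a locally closed subset defined over $L$. Applying the $\sigma_j$ to the
given relation and using (\ref{equation-Galois}), we see that
$(\theta,\bG(\alpha))\in Z$.

If $s$ and $t(\gamma_0)$ are fixed, then each $\gamma_j$ lies in a proper closed
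subset of a fibre of $t$, by \S\ref{section-Pi}. The fibres of $t$ are affine
spaces, and therefore
$$
\dim Z\leq n+1+J(\dim\Pi-2)=n+\dim H-J.
$$
Let $\mc{U}$ be the variety of endomorphisms $v$ of $\Pi$ with
$t\circ v=d\cdot t$. It is an affine space over $\Q$ of dimension at most
$(r+1)\dim\Pi$. Consider the morphism
$$
\mu:\A^n\times H\times\mc{U}\times\Pi\longrightarrow H, \qquad
(s,(\gamma_j),v,\gamma)\mapsto(\gamma_j\,v^j(\gamma))_j,
$$
which is defined over $\Q$. By the choice of $J$, we have
$\dim(Z\times\mc{U}\times\Pi)<\dim H$. Hence the closure $Z'$ of
$\mu(Z\times\mc{U}\times\Pi)$ is a proper closed subset of the affine space $H$.

The closure of $Z$ is a union of irreducible components of a set defined by $J$
equations of bounded degree, and $\mu$ is a fixed polynomial map. By B\'ezout's
inequality \cite{He}, the sum of the degrees of the components of $Z'$ is bounded
by a constant. A proper irreducible subvariety of degree $e$ lies in a
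hypersurface of degree $\leq e$. Since $Z'$ is defined over $L$, there is a
non-zero $F\in L\otimes V_{\leq T}$ which vanishes on $Z'$, for a constant $T$.

Finally, let $\beta=\sigma\alpha$ with $\sigma\in\Gal(\bar{K}/K)$, and set
$F_{\beta}=\sigma(F)$. This function vanishes on
$\mu(\sigma(Z)\times\mc{U}\times\Pi)$. Since $\theta$ and $\phi$ are defined over
$K$, we have $(\theta,\bG(\beta))\in\sigma(Z)$. The claim follows from
(\ref{equation-Phi}), by taking $v=u$.
\end{proof}
\end{proposition}

\section{Independence of $p$-adic periods}

\subsection{A lower bound}

\subsubsection{}
We set $V=V_{\leq T}$ and $R=\dim V\geq 2$. Let $V'\subset\OO(\Pi)$ be the space
of functions of weight $\leq T'$, where the constant $T'$ is so large that
$\Phi^*(V)\subset\mc{A}^{\dagger}\otimes V'$. We fix bases of $V$ and $V'$ which
contain the function $1$. The norm of an element of $\mc{A}\otimes V'$ is the
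largest Gauss norm of its coordinates.

Let $L/E$ be a finite Galois extension with $g$ places over $x$. For a place $v$
of $L$, let $|\cdot|_v$ extend the usual absolute value of $\Q_v$, and set
$n_v=[L_v:\Q_v]/[L:\Q]$. For a non-zero $P\in L[z]\otimes V$, we denote by
$\|P\|_v$ the largest absolute value of a coefficient, and we define
$$
h(P)=\sum_v n_v\log\|P\|_v.
$$
Let $v_0$ be the place given by $L\subset\C_p$. Thus $\|P\|_{v_0}=\|P\|$ and
$n_{v_0}\geq 1/(g[E:\Q])$.

\begin{proposition}\label{proposition-lower-bound}
For every non-zero $P\in L[z]\otimes V$ of degree $<D$ in $z$, we have
$$
\log\frac{\|\Phi^*P\|}{\|P\|}\geq -g\,[E:\Q]\,R\,h(P)-O(\log 2D).
$$
The implied constant does not depend on $P$ and $D$.
\begin{proof}
The operator $\delta=\Theta\nabla$ preserves $L[z]\otimes V$. Let $\nu\leq R$ be
the dimension of the $L(z)$-span of $P,\delta P,\delta^2P,\dots$. The first $\nu$
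of these elements form a basis, and by Lemma~\ref{lemma-socle} the span contains
$1$. Let $\Delta\in L[z]$ be a non-zero $\nu\times\nu$ minor of their matrix of
coordinates. By Cramer's rule,
$$
\Delta\cdot 1=\sum_{l<\nu}A_l\,\delta^lP,
$$
where each $A_l$ is zero or, up to sign, a minor of size $\nu-1$.

For every place $v$ we have $\|\Delta\|_v\leq c_v\|P\|_v^{\nu}$ with $c_v\geq 1$.
At the finite places, $c_v$ is independent of $P$ and $D$, and almost always equal
to $1$. At the infinite places, $c_v$ is polynomial in $D$.

At $v_0$, we apply $\Phi^*$ and use (\ref{equation-horizontal}):
$$
\Delta\cdot 1=\sum_{l<\nu}A_l\,(\Theta\nabla')^l\,\Phi^*P.
$$
The operator $\Theta\nabla'$ is bounded on $\mc{A}\otimes V'$. Therefore
$\|\Delta\|\leq c\,\|P\|^{\nu-1}\|\Phi^*P\|$ for a constant $c$. The product
formula for a non-zero coefficient of $\Delta$ now gives
$$
0\leq\sum_vn_v\log\|\Delta\|_v\leq
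\nu\,h(P)+n_{v_0}\log\frac{\|\Phi^*P\|}{\|P\|}+O(\log 2D).
$$
Since $h(P)\geq 0$, this implies the claim.
\end{proof}
\end{proposition}

\subsection{The auxiliary polynomial}

\subsubsection{}
Let $\alpha$ and $L$ satisfy the assumptions of
Proposition~\ref{proposition-elimination}. We denote by $\Sigma\subset L$ the set
of conjugates of $\alpha$ over $K$, and by $m$ its cardinality. We fix the
functions $F_{\beta}$, $\beta\in\Sigma$. For an integer $N\geq 1$, we set
$$
M=2RN, \qquad D=(2R-1)mN=mM-mN.
$$
In the following, the constants implied by $O(\cdot)$ may depend on everything
except $N$.

\begin{lemma}\label{lemma-Siegel}
There is a non-zero $P\in L[z]\otimes V$ of degree $<D$ such that
\begin{equation}\label{equation-conditions}
(\nabla^lP)(\beta)\in L\cdot F_{\beta}\qquad
\text{for all $\beta\in\Sigma$ and $0\leq l<M$,}
\end{equation}
and such that, for a constant $C_1$,
$$
h(P)\leq C_1N\big(m\,h(\alpha)+\log 2m\big)+O(1).
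$$
\begin{proof}
We use Siegel's lemma in the following form \cite{BV}. A system of $b$
homogeneous linear equations over $L$ in $b'>b$ unknowns, each of logarithmic
height $\leq B$, has a non-zero solution of height at most
$\frac{b}{b'-b}(B+\log b')+O_L(1)$.

For each $\beta$, we fix $R-1$ linear forms on $L\otimes V$ with common kernel
$L\cdot F_{\beta}$. Then (\ref{equation-conditions}) consists of
$b=(R-1)mM$ equations in $b'=RD$ unknowns, and $b/(b'-b)=2(R-1)$. It remains to
bound the heights of the equations.

Let $Y$ be the formal solution of $dY=\bO Y$ at $z=\beta+s$ with $Y(\beta)=1$. By
(\ref{equation-nabla}), the function $\frac{1}{l!}(\nabla^lP)(\beta)$ is the
coefficient of $s^l$ in
$$
\gamma\mapsto P(\beta+s,Y(\beta+s)\,\gamma).
$$
We can write $\bO=\sum_{c}y_c\,dz/(z-c)$, where $c$ runs through a fixed finite
set of algebraic numbers and $y_c\in\mf{h}$ has degree $1$. Hence the entries of
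the matrix of left translation by $Y$ on $V$ are fixed rational combinations of
iterated integrals from $\beta$, of length $k\leq T$, of the forms $dz/(z-c)$.
Such an integral has the form
$$
\pm\sum_{0=l_0<l_1<\dots<l_k}\frac{s^{l_k}}{l_1\cdots l_k}
\prod_{i=1}^k(c_i-\beta)^{l_{i-1}-l_i}.
$$
At most $2^l$ terms contribute to $s^l$. For $l<M$, their denominators
$l_1\cdots l_k$ divide ${\rm lcm}(1,\dots,M)^T\leq 3^{MT}$. The coefficient of
$s^l$ in $(\beta+s)^i$ is $\binom{i}{l}\beta^{i-l}$. For $i<D$ and $l<M$, we have
$$
\binom{i}{l}\leq\binom{(m+1)M}{M}\leq(e(m+1))^M.
$$

After clearing denominators, the coefficients of an equation at $\beta$ are thus
given by polynomials over $\Z$. These have degree $<D$ in $\beta$ and degree $<M$
in each $(c-\beta)^{-1}$, and they are linear in the coefficients of the chosen
linear form. The sum of the absolute values of their coefficients is at most
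$(2m)^{C_0M}$, for a constant $C_0$. Therefore we may take
$$
B=D\,h(\beta)+M\sum_ch(c-\beta)+C_0M\log 2m+O(1).
$$
We conclude by using $h(\beta)=h(\alpha)$ and
$h(c-\beta)\leq h(c)+h(\alpha)+\log 2$.
\end{proof}
\end{lemma}

\begin{lemma}\label{lemma-upper-bound}
There is a constant $C_2>0$ such that every $P$ as in Lemma~\ref{lemma-Siegel}
satisfies
$$
\log\frac{\|\Phi^*P\|}{\|P\|}\leq -C_2\,mN+O(1).
$$
\begin{proof}
The function $F_{\beta}$ vanishes on $\Phi(\beta,\Pi(\C_p))$. By
(\ref{equation-horizontal}) and (\ref{equation-conditions}), it follows that
$(\nabla')^l\Phi^*P$ vanishes at $\beta$ for $l<M$. Thus every coordinate $f$ of
$\Phi^*P$ vanishes to order $\geq M$ at all points of $\Sigma$.

We have $f=\sum_iP_i\psi_i$. Here the $P_i$ are the coordinates of $P$, and the
$\psi_i$ belong to a fixed finite subset of $\mc{A}^{\dagger}$. Let $\rho<1$ be a
constant such that (\ref{equation-approximation}) holds for this subset, and take
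$y=\lfloor mN/(r+2)\rfloor$. We obtain
$$
\lambda^yf=U+f', \qquad \deg U<D+mN=mM, \qquad \|f'\|=O(\rho^y\|P\|),
$$
with a polynomial $U$ and $f'\in\mc{A}$.

Set $Q=\prod_{\beta\in\Sigma}(z-\beta)^M$. Since $\Sigma\subset X^{\circ}$, the
polynomial $\lambda$ is a unit in $\OO_{\C_p}[z]/Q$. Therefore the map which
sends an element of $\mc{A}$ to its remainder modulo $Q$, a polynomial of degree
$<mM$, does not increase the norm. The remainder of $\lambda^yf$ is zero, and that
of $U$ is $U$. Hence $\|U\|\leq\|f'\|$, and
$\|f\|=\|\lambda^yf\|\leq\|f'\|$. We may take $C_2=\log(1/\rho)/(r+2)$.
\end{proof}
\end{lemma}

\begin{proposition}\label{proposition-inequality}
There is a constant $C_3$ such that, under the assumptions of
Proposition~\ref{proposition-elimination},
$$
g\cdot\Big(h(\alpha)+\frac{\log 2m}{m}\Big)\geq\frac{1}{C_3}.
$$
\begin{proof}
Proposition~\ref{proposition-lower-bound}, Lemma~\ref{lemma-Siegel} and
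Lemma~\ref{lemma-upper-bound} imply
$$
C_2\,mN\leq g\,[E:\Q]\,R\,C_1N\big(m\,h(\alpha)+\log 2m\big)+O(\log 2N).
$$
We divide by $mN$ and let $N$ tend to infinity.
\end{proof}
\end{proposition}

\subsection{Main theorem}

\begin{thm}\label{thm-main}
For every $n\geq 1$ there is a number $C=C(E,x,X,n)$ with the following property.
Let $L$ be a Galois extension of $E$, possibly infinite, with $g<\infty$ places
over $x$. Let $\alpha\in L\cap X^{\circ}$ be a root of unity of order prime to
$p$, or a number such that $\alpha^{p^k}\in E$ for some $k$. Set
$m=[K(\alpha):K]$. If
\begin{equation}\label{equation-main}
g\cdot\Big(h(\alpha)+\frac{\log 2m}{m}\Big)<\frac{1}{C},
\end{equation}
then $\alpha$ is $n$-generic over $L$.
\begin{proof}
Suppose that $\alpha$ is not $n$-generic over $L$; we have to bound the left hand
side of (\ref{equation-main}) from below. By Lemma~\ref{lemma-norm}, after
increasing $n$, we may assume that $\alpha$ has an $n$-relation over $L$. We may
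also assume that $L/E$ is finite, because passing to a Galois subextension does
not increase $g$.

If $\alpha$ is a root of unity of order prime to $p$, then the numbers
$\alpha^{q^j}$ are conjugate to $\alpha$ over $K$. The claim follows from
Proposition~\ref{proposition-inequality} with $\phi(z)=z^q$.

Suppose now that $\alpha^{p^k}\in E$. Let $\xi$ be a root of unity of order $p^b$,
where $b\geq 2$ is minimal with $p^b\geq J$. If we replace $E$ and $L$ by
$E(\xi)$ and $L(\xi)$, then $g$ and $(\log 2m)/m$ increase at most by the factor
$[K(\xi):K]$. Thus we may assume $\xi\in E$. We may also assume $m\geq p^b$, since
otherwise $(\log 2m)/m$ is bounded from below.

The conjugates of $\alpha$ over $K$ lie in $\mu_{p^{\infty}}\cdot\alpha$. Hence
there is $\sigma\in\Gal(\bar{K}/K)$ such that $\zeta=\sigma(\alpha)/\alpha$ has
order $\geq p^b$. Write $\sigma(\zeta)=\zeta^c$. Since $\sigma$ fixes $\xi$, we
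have $c\equiv 1$ modulo $p^2$, and so $1+c+\dots+c^{i-1}$ has the same $p$-adic
valuation as $i$. Consequently, these sums run through all residues modulo the
order of $\zeta$. In view of
$$
\sigma^i(\alpha)=\zeta^{1+c+\dots+c^{i-1}}\alpha,
$$
all the numbers $\xi^j\alpha$ are conjugate to $\alpha$ over $K$. We conclude by
Proposition~\ref{proposition-inequality} with $\phi(z)=\xi z$.
\end{proof}
\end{thm}

\subsection{Kummer and cyclotomic towers}

\begin{corollary}\label{corollary-Kummer}
Let $a\in E^{\times}$ be of infinite order, and set
$L=E(\mu_{p^{\infty}},a^{1/p^{\infty}})$. Let $n\geq 1$. For all but finitely
many $p$-power roots $\alpha\in X^{\circ}$ of $a$, the numbers $I_w(\alpha)$, where
$w$ runs through all words of length $\leq n$, are linearly independent over every
extension of $L$ of degree $\leq n$.
\begin{proof}
We may assume that $a$ is a unit at $x$. In the $p$-adic completion of the
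multiplicative group of a finite extension of $K$, the element $a$ is not torsion.
By Kummer theory, the decomposition group of $L/E$ at $x$ is therefore open in
$\Z_p\rtimes\Z_p^{\times}$, and $g$ is finite.

Let $\alpha^{p^k}=a$. As $k$ tends to infinity, $h(\alpha)=p^{-k}h(a)$ tends to
zero. Moreover, $m$ tends to infinity, because $K$ has only finitely many
extensions of bounded degree. By Theorem~\ref{thm-main}, $\alpha$ is
$(n+1)$-generic over $L$ if $k$ is large.

The shuffle algebra is $\mf{A}[e_0]$. Thus a non-trivial linear relation over an
extension $L'$ of degree $\leq n$ can be written as
$$
\sum_{\text{$w$ admissible},\ |w|\leq n}c_w(\log\alpha)\,I_w(\alpha)=0,
$$
with polynomials $c_w$ over $L'$ of degree $\leq n$ which are not all zero. Since
$\log\alpha=p^{-k}\log a$ lies in $K$, genericity gives $c_w(\log\alpha)=0$ for
all $w$. This is impossible, because $\log a$ is transcendental \cite{Ma}.
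\end{proof}
\end{corollary}

\begin{example}
Take $E=\Q$, $p=3$ and $X=\mathbb{P}^1\setminus\{0,1,\infty\}$. Every
$\alpha$ with $\alpha^{3^k}=2$ lies in $X^{\circ}$. For given $n$ and all
sufficiently large $k$, the $3$-adic numbers
$$
\log 2,\quad \log(1-\alpha),\quad {\rm Li}_2(\alpha),\ \dots,\ {\rm Li}_n(\alpha)
$$
satisfy no polynomial relation of degree $\leq n$ over
$\Q(\mu_{3^{\infty}},2^{1/3^{\infty}})$. Indeed, the words $e_0$ and $e_0^{i}e_1$
are algebraically independent in the shuffle algebra, and we can apply
Corollary~\ref{corollary-Kummer} with $n^2$ in place of $n$.
\end{example}

\begin{corollary}\label{corollary-cyclotomic}
Let $n\geq 1$.
\begin{enumerate}
\item Let $\ell\neq p$ be a prime. All but finitely many
$\zeta\in\mu_{\ell^{\infty}}$ are $n$-generic over $E(\mu_{\ell^{\infty}})$.
\item For all integers $N$ prime to $p$ outside a set of density zero, every
primitive $N$-th root of unity is $n$-generic over $E(\mu_N)$.
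\end{enumerate}
\begin{proof}
For a root of unity $\zeta$ of order $N$ prime to $p$, we have $h(\zeta)=0$, and
$m$ is the order of $q$ modulo $N$. If $m>1$ then $\zeta\in X^{\circ}$.

For (1). The number $q$ generates an open subgroup of $\Z_{\ell}^{\times}$. Hence
$g$ is finite, and $m$ tends to infinity with $N$.

For (2). We have $g\leq N/m$, so that the left hand side of
(\ref{equation-main}) is at most $N\log(2N)/m^2$. Kurlberg and Pomerance
\cite[Theorem~1]{KP} show that $m\geq N^{1/2+\varepsilon(N)}$ outside a set of
density zero, for any function $\varepsilon(N)$ tending to zero. We take
$\varepsilon(N)=1/\log\log N$.
\end{proof}
\end{corollary}

\begin{remark}
Let us restate genericity in the notation of \S\ref{section-motivic}. Let $S$ be a
finite set of finite places of $E$ with $x\notin S$, and let $\mc{B}$ be the
graded algebra of functions on the unipotent radical of the Tannaka group of
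$MT(\OO_S)$. The space $\mc{B}_{\leq n}$ has finite dimension, and its periods lie
in $K$. Suppose that $\alpha$ is $n'$-generic over $L$, where
$n'=\max(n,\dim\mc{B}_{\leq n})$. If a function
$$
\sum_{\text{$w$ admissible},\ |w|\leq n}b_w\,I^{\mf{u}}_w(\alpha), \qquad
b_w\in L\otimes\mc{B}_{\leq n},
$$
has vanishing $p$-adic period, then so has every $b_w$. In this range, adjoining
the path to $\alpha$ therefore creates no relation beyond those which may already
hold over $E$. The theorem says nothing about the latter.
\end{remark}

\end{document}
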